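\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\wt}{\mathrm{wt}}

\begin{document}

\title{Disjoint paths in Bruhat graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $[x,w]$ be a Bruhat interval of length $n$ in an arbitrary Coxeter
group, or in a parabolic quotient of one. Deodhar's inequality says that
every vertex of its Bruhat graph lies in at least $n$ edges. We show that
this local bound has a global counterpart: the graph contains $n$ directed
paths from $x$ to $w$ with pairwise disjoint interiors. Moreover, it is
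$n$-connected. Thus the theorems of Holt and Klee and of Balinski on graphs
of convex polytopes hold for all Bruhat graphs. Both bounds are attained on
every lower interval.

The proof uses neither Schubert varieties nor Kazhdan-Lusztig theory, and
it contains a new proof of Deodhar's inequality.
\end{abstract}

\maketitle

\section{Introduction}
Let $(W,S)$ be a Coxeter system with length function $\ell$. The {\em Bruhat
graph} of $W$ has an edge $y\to ty$ whenever $t$ is a reflection and
$\ell(y)<\ell(ty)$; see \cite{dyer1}. For $x\le w$ in the Bruhat order, write
$\Gamma(x,w)$ for the subgraph induced by the interval $[x,w]$, and put
$n=\ell(w)-\ell(x)$.

Deodhar \cite{deodhar} conjectured that every vertex of $\Gamma(x,w)$ has
degree at least $n$. Following his work in type $A$, this was established by
Polo \cite{polo} for finite Weyl groups, by Carrell and Peterson
\cite{carrell} for crystallographic groups and by Dyer \cite{dyer2} in
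general. The inequality is the starting point of the Carrell-Peterson
criterion for rational smoothness of Schubert varieties.

Deodhar's inequality resembles the fact that a vertex of an $n$-dimensional
convex polytope lies in at least $n$ edges. For polytopes, much more is true.
Balinski \cite{balinski} proved that the graph is $n$-connected. Holt and Klee
\cite{HK} proved that, once the edges are oriented by a generic linear
functional, there are $n$ directed paths from the source to the sink with
disjoint interiors. In this article we settle the question whether Bruhat
graphs have these two properties. They do, in every Coxeter group.

Our first main result, Theorem \ref{th:paths}, states that after deleting any
$n-1$ edges and interior vertices from $\Gamma(x,w)$, one can still go from
$x$ to $w$ along a directed path. Equivalently, $\Gamma(x,w)$ contains $n$
internally disjoint directed paths from $x$ to $w$. The second, Theorem
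\ref{th:connected}, states that $\Gamma(x,w)$ is $n$-connected as an
undirected graph. Both are proved for intervals in arbitrary parabolic
quotients $W^J$. Deodhar's inequality is what either theorem says about
separating a single vertex from the others.

We are not aware that these statements have been recorded as conjectures. As
far as we know, the degree bound was the best result in this direction. For
abstract GKM graphs, Goertsches, Konstantis and Zoller \cite{GKZ} recently
showed that orientability implies that the deletion of one vertex leaves the
graph connected. Their graphs are regular, whereas Bruhat graphs usually are
not. The Hasse diagram of $[x,w]$ cannot replace $\Gamma(x,w)$ in our theorems;
see Example \ref{ex:dihedral}.

The argument has two ingredients. We draw $[x,w]$ in the plane, so that every
chain from $x$ to $w$ becomes a broken line, and we give each chain a real
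weight.

First, a chain has weight zero unless it is a path in the Bruhat graph. This
comes from the nil Hecke ring of Kostant and Kumar \cite{KK}, which is also
the tool behind \cite{dyer2}. We need only the evident fact that its structure
coefficients have products of roots as denominators.

Second, for any $n-1$ obstacles in the plane, we consider a function on chains
which vanishes on every broken line that hits an obstacle. We show that its
weighted sum is strictly positive. Some path must therefore miss all the
obstacles.

\begin{remark}{\em
The weights are modelled on a geometric picture. Broken lines correspond to
degenerate orbits of a one-parameter subgroup on a Richardson variety, and
these form a Chow quotient of dimension $n-1$, in the sense of Kapranov,
Sturmfels and Zelevinsky \cite{KSZ}. Our weighted sum imitates the localisation
formula for an intersection number on that quotient. Chow rings attached to
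Bruhat intervals have recently been studied in \cite{chow}. We use no results
from these papers.
}\end{remark}

Section \ref{se:graphs} fixes notation and realises Bruhat graphs on orbits of
dominant weights. The two ingredients are supplied in Sections \ref{se:chains}
and \ref{se:lines}, and they are combined in Section \ref{se:paths}. Undirected
connectivity is the subject of Section \ref{se:connectivity}.

\section{Bruhat graphs and orbits of weights}\label{se:graphs}
We refer to \cite{BB} and \cite{humphreys} for background on Coxeter groups.
A Bruhat interval is contained in a finitely generated standard parabolic
subgroup, so we assume that $S$ is finite.

Fix $J\subseteq S$, and let $W^J$ be the set of minimal representatives of the
cosets $wW_J$. {\em From now on, all intervals and chains are taken in $W^J$.}
The case $J=\emptyset$ is that of the introduction. The Bruhat order on $W^J$
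is graded by $\ell$ \cite[Theorem 2.5.5]{BB}, so its covering relations
$v\lessdot w$ are covering relations in $W$ too.

\begin{definition}
For $y,z\in W^J$, write $y\to z$ if $y<z$ and $zW_J=tyW_J$ for some reflection
$t$. Given $x\le w$ in $W^J$, the {\em Bruhat graph} $\Gamma(x,w)$ has vertex
set $[x,w]$ and these edges.
\end{definition}

Let $V$ be a finite dimensional real vector space with a nondegenerate
symmetric bilinear form and linearly independent vectors $\alpha_s$, $s\in S$,
such that $(\alpha_s,\alpha_t)=-2\cos(\pi/m(s,t))$. For instance, one may add
to the standard geometric representation a copy of its dual. Then $W$ acts
faithfully on $V$, and the reflection in a root $\alpha$ is
$s_\alpha(v)=v-(v,\alpha)\alpha$.

Choose $\lambda\in V$ with $(\lambda,\alpha_s)=0$ for $s\in J$ and
$(\lambda,\alpha_s)=1$ for $s\notin J$. Its stabiliser is $W_J$
\cite[\S 5.13]{humphreys}. Hence the points
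\[
p_y=-y\lambda, \qquad y\in W^J,
\]
are distinct.

If $v\lessdot w$ in $W^J$, then $w=vs_\beta$ for a positive root $\beta$ such
that $v\beta$ is positive. Put $c(v,w)=(\lambda,\beta)$. This number is
nonnegative, and
\begin{equation}\label{eq:cover}
p_w-p_v=c(v,w)\,v\beta .
\end{equation}
Since $p_w\neq p_v$, we have $c(v,w)>0$. For a saturated chain $C$, let
$c(C)>0$ be the product of these numbers over the covering relations of $C$.

\begin{lemma}\label{le:quadric}
The points $p_y$ have the following properties:
\begin{itemize}
\item[(i)] No three of them are collinear.
\item[(ii)] If $y<z$ and $p_z-p_y$ is a multiple of a root, then $y\to z$.
\end{itemize}
\begin{proof}
Let $v=s_1\cdots s_k$ be a reduced expression of an element $v\neq e$ of $W^J$.
Then $s_k\notin J$, so $s_k\lambda=\lambda-\alpha_{s_k}$. Applying $s_i$ to
$s_{i+1}\cdots s_k\lambda$ subtracts $\alpha_{s_i}$ with the coefficient
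$(\lambda,s_k\cdots s_{i+1}\alpha_{s_i})\ge 0$. Thus $\lambda-v\lambda$ is
$\alpha_{s_k}$ plus a nonnegative combination of simple roots, and
\[
(\lambda-v\lambda,\lambda-v\lambda)=2(\lambda,\lambda-v\lambda)>0.
\]
By $W$-invariance, $(p_y-p_z,p_y-p_z)>0$ whenever $y\neq z$.

All the $p_y$ lie on the quadric $(p,p)=(\lambda,\lambda)$. A line whose
direction is not isotropic meets this quadric in at most two points, which
proves (i). The line through $p_y$ in the direction of a root $\alpha$ meets it
only in $p_y$ and $s_\alpha p_y$. In the situation of (ii), therefore,
$z\lambda=s_\alpha y\lambda$, and so $zW_J=s_\alpha yW_J$.
\end{proof}
\end{lemma}

\section{Weighted chains}\label{se:chains}
We regard elements of $\Sym(V)$ as polynomial functions on $V^*$. Let
$\mathcal{A}$ be the ring obtained from $\Sym(V)$ by inverting all roots.

\begin{definition}
For $a<b$ in $W^J$, define the rational function
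\[
M(a,b)=\sum_{C}\ c(C)\prod_{z\in C\setminus\{a,b\}}\frac{1}{p_z-p_a},
\]
where $C$ runs over the saturated chains from $a$ to $b$.
\end{definition}

Sums of this kind are known to compute equivariant localisations; see Goldin
and Tolman \cite{GT} and Knutson \cite{knutson}. We derive what we need from
the nil Hecke ring, which is available for every Coxeter group.

\begin{lemma}\label{le:denominators}
For $a<b$ in $W^J$, we have $M(a,b)\in (p_b-p_a)\mathcal{A}$.
\begin{proof}
Consider the operators $\partial_s=\alpha_s^{-1}(1-s)$ on the fraction field of
$\Sym(V)$. They square to zero and satisfy the braid relations; see
\cite{KK} and, for arbitrary Coxeter groups, \cite[\S 2]{dyer2}. Hence the
product $\partial_w=\partial_{s_1}\cdots\partial_{s_k}$ is the same for all
reduced expressions $w=s_1\cdots s_k$, and the product along a word which is
not reduced vanishes. There is a unique expansion
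\[
\partial_w=\sum_{y\in W,\ y\le w}E_{y,w}\,y .
\]
Here $E_{y,w}\in\mathcal{A}$, and $E_{w,w}^{-1}$ is a product of roots up to
sign. We put $E_{y,w}=0$ if $y\not\le w$.

For $\nu\in V$ acting by multiplication, one has
$\partial_s\,\nu=s(\nu)\,\partial_s+(\nu,\alpha_s)$. Moving $\lambda$ to the
left through $\partial_w$, we obtain
\[
\partial_w\,\lambda=w(\lambda)\,\partial_w+\sum_{\beta}(\lambda,\beta)\,
\partial_{ws_\beta},
\]
the sum being over the positive roots $\beta$ with
$\ell(ws_\beta)=\ell(w)-1$. The coefficients of $y\in W$ give
\begin{equation}\label{eq:chevalley}
(y\lambda-w\lambda)E_{y,w}=\sum_\beta(\lambda,\beta)E_{y,ws_\beta}.
\end{equation}

For $a\in W^J$ and $v\in W$, set $F_{a,v}=\sum_{u\in W_J}E_{au,v}$. This is
zero unless $a\le v$, and $F_{a,a}=E_{a,a}$. If $v\notin W^J$, then
$\partial_v=\partial_{vs}\partial_s$ for some $s\in J$. In that case
$E_{ys,v}=-E_{y,v}$ for all $y$, whence $F_{a,v}=0$. Summing
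\eqref{eq:chevalley} over $y\in aW_J$, we find for $a<b$ in $W^J$ that
\[
(p_b-p_a)F_{a,b}=\sum_{v\in W^J,\ a\le v\lessdot b}c(v,b)F_{a,v}.
\]
By induction on $\ell(b)$, the right hand side equals $F_{a,a}M(a,b)$. Since
$F_{a,b}/F_{a,a}\in\mathcal{A}$, the lemma follows.
\end{proof}
\end{lemma}

\begin{proposition}\label{pr:vanishing}
Suppose $a<b$ in $W^J$ and that $a\to b$ is not an edge. Let $\xi\in V^*$
satisfy $\xi(p_b-p_a)=0$ and $\xi(p_z-p_a)\neq 0$ for all $a<z<b$. Then
$M(a,b)$ vanishes at $\xi$.
\begin{proof}
By Lemma \ref{le:quadric}(ii), no root vanishes identically on the hyperplane
$H=\{\xi\in V^*\mid \xi(p_b-p_a)=0\}$. Lemma \ref{le:denominators} therefore
shows that $M(a,b)$ vanishes on a dense subset of $H$. The hypothesis on $\xi$
makes $M(a,b)$ continuous at $\xi$.
\end{proof}
\end{proposition}

\begin{example}{\em
Let $W$ be of type $A_2$ with $S=\{s,t\}$ and $J=\emptyset$. The two saturated
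chains from $e$ to $st$ have $c(C)=1$ and $c(C)=2$, so
\[
M(e,st)=\frac{1}{\alpha_s}+\frac{2}{\alpha_t}
=\frac{2\alpha_s+\alpha_t}{\alpha_s\alpha_t}.
\]
The numerator is $p_{st}-p_e$, in accordance with the fact that $e\to st$ is
not an edge.
}\end{example}

\section{A positivity property of broken lines}\label{se:lines}
No Coxeter group appears in this section. Let $n\ge 2$, and fix points
$(h_0,g_0),\dots,(h_n,g_n)$ in $\R^2$, no three of them collinear, with
$h_0<\dots<h_n$.

A {\em broken line} is a set $I\subseteq\{0,\dots,n\}$ which contains $0$ and
$n$. Its {\em segments} are the pairs $a<b$ of consecutive elements of $I$. Let
$f_I:[h_0,h_n]\to\R$ be the function whose graph joins the points $(h_i,g_i)$,
$i\in I$, by straight segments. We need two kinds of numbers, all of them
nonzero:
\begin{itemize}
\item For $i\in I\setminus\{0,n\}$, let $u_I(i)$ be the slope of $f_I$ to the
left of $h_i$ minus its slope to the right of $h_i$.
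\item For $a<i<b$, let $\delta_{ab}(i)$ be the value at $h_i$ of the affine
function through $(h_a,g_a)$ and $(h_b,g_b)$, minus $g_i$.
\end{itemize}

\begin{definition}
The {\em weight} of a broken line $I$ is
\[
\wt(I)=\prod_{i\in I\setminus\{0,n\}}\frac{1}{u_I(i)}\
\prod_{a<b}\left(\frac{1}{h_b-h_a}\prod_{a<i<b}\frac{1}{\delta_{ab}(i)}\right),
\]
where $a<b$ runs over the segments of $I$. For a function $\phi$ on the set of
broken lines, put $\Lambda(\phi)=\sum_I\wt(I)\phi(I)$.
\end{definition}

Define $X_i(I)=f_I(h_i)-g_i$ for $0\le i\le n$. Thus $X_i(I)=0$ if and only if
$i\in I$; in particular, $X_0=X_n=0$. For $K\subseteq\{1,\dots,n-1\}$, write
$X_K=\prod_{i\in K}X_i$.

We shall use the Euler-Jacobi theorem \cite[Ch.~5, \S 2]{GH} in the following
form. Let $Q_1,\dots,Q_N$ be polynomials of degree two on $\C^N$ whose
quadratic parts have no common zero except the origin. Suppose their Jacobian
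determinant $D$ is nonzero at each common zero $z$ of the $Q_i$. Then
$\sum_z F(z)/D(z)=0$ for every polynomial $F$ of degree less than $N$.

\begin{lemma}\label{le:jacobi}
We have
\[
\Lambda(X_K)=
\begin{cases}
1/(h_n-h_0) & \text{if $K=\{1,\dots,n-1\}$,}\\
0 & \text{otherwise.}
\end{cases}
\]
\begin{proof}
If $K=\{1,\dots,n-1\}$, only $I=\{0,n\}$ contributes. Since
$X_i(I)=\delta_{0n}(i)$ for this $I$, the first case follows.

For the second, introduce variables $z_1,\dots,z_{n-1}$, and put $z_0=g_0$,
$z_n=g_n$ and $d_i=h_i-h_{i-1}$. For $1\le i\le n-1$, define
\[
U_i=\frac{z_i-z_{i-1}}{d_i}-\frac{z_{i+1}-z_i}{d_{i+1}},\qquad
Q_i=(z_i-g_i)U_i .
\]
Think of $z$ as a piecewise affine function with value $z_i$ at $h_i$. Then
$Q_i=0$ says that this function either takes the value $g_i$ at $h_i$ or does
not bend there. Hence the common zeros of the $Q_i$ are the points
$z_I=(f_I(h_i))_i$, and these are distinct. The same description with every
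$g_i$ replaced by zero shows that the quadratic parts vanish simultaneously
only at the origin.

Consider the Jacobian matrix at $z_I$. If $i\in I$, row $i$ is $u_I(i)$ times
the $i$th unit vector. If $a<i<b$ for a segment $a<b$ of $I$, row $i$ is
$\delta_{ab}(i)$ times the gradient of $U_i$. The matrix
$(\partial U_i/\partial z_j)_{a<i,j<b}$ is tridiagonal, with diagonal entries
$d_i^{-1}+d_{i+1}^{-1}$ and adjacent entries $-d_{i+1}^{-1}$. By induction on
$b-a$, its determinant is
\[
\frac{d_{a+1}+\dots+d_b}{d_{a+1}\cdots d_b}=\frac{h_b-h_a}{d_{a+1}\cdots d_b}.
\]
Altogether, $D(z_I)\neq 0$ and
\[
\frac{1}{D(z_I)}=d_1\cdots d_n\,\wt(I).
\]
It remains to apply the Euler-Jacobi theorem with $N=n-1$ and
$F=\prod_{i\in K}(z_i-g_i)$.
\end{proof}
\end{lemma}

\begin{proposition}\label{pr:positive}
Let $t_1,\dots,t_{n-1}$ belong to the open interval $(h_0,h_n)$, and let
$r_1,\dots,r_{n-1}$ be real numbers. Then
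\[
\sum_I\wt(I)\prod_{j=1}^{n-1}\bigl(f_I(t_j)-r_j\bigr)>0 .
\]
\begin{proof}
By a {\em positive combination} we mean a linear combination whose coefficients
are nonnegative and not all zero. Each $f_I$ is affine between consecutive
$h_i$. Since $n\ge 2$ and $h_0<t_j<h_n$, the function
$I\mapsto f_I(t_j)-r_j$ is therefore a constant plus a positive combination of
$X_1,\dots,X_{n-1}$.

We claim that for $K\subsetneq\{1,\dots,n-1\}$ and $1\le i\le n-1$, the product
$X_KX_i$ is a multiple of $X_K$ plus a positive combination of functions
$X_{K'}$ with $|K'|=|K|+1$. This is clear if $i\notin K$. If $i\in K$, let
$a<i<b$ be the elements of $\{0,\dots,n\}\setminus K$ nearest to $i$, and write
$h_i=\theta h_a+(1-\theta)h_b$, where $0<\theta<1$. Whenever $X_K(I)\neq 0$, the
set $I$ is disjoint from $K$, so $f_I$ is affine on $[h_a,h_b]$. Consequently,
\[
X_KX_i=X_K\bigl(\theta X_a+(1-\theta)X_b+\delta_{ab}(i)\bigr).
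\]
As $K$ is a proper subset, at least one of $a$ and $b$ belongs to
$\{1,\dots,n-1\}$. This proves the claim.

By induction on $k\le n-1$, the product of the first $k$ factors in the
statement is a positive combination of the $X_K$ with $|K|=k$, plus a linear
combination of the $X_K$ with $|K|<k$. Now take $k=n-1$ and invoke Lemma
\ref{le:jacobi}.
\end{proof}
\end{proposition}

\begin{remark}{\em
When the $h_i$ are equally spaced and the $g_i$ are set to zero, the $Q_i$
become the defining relations of Klyachko's algebra \cite{klyachko}. The
reduction of monomials used above is the familiar one from the theory of
Postnikov's mixed Eulerian numbers \cite{postnikov}; see also Nadeau and Tewari
\cite{NT}. The broken lines are the vertices of the monotone path polytope of a
simplex, which was described by Billera and Sturmfels \cite{BS}.
}\end{remark}

\section{Disjoint directed paths}\label{se:paths}
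We now apply Proposition \ref{pr:positive} to all maximal chains of a Bruhat
interval at once. The {\em interior vertices} of $\Gamma(x,w)$ are those
different from $x$ and $w$.

\begin{theorem}\label{th:paths}
Let $x<w$ in $W^J$, and put $n=\ell(w)-\ell(x)$. Then:
\begin{itemize}
\item[(i)] For every set $\Sigma$ of at most $n-1$ edges and interior vertices
of $\Gamma(x,w)$, some directed path from $x$ to $w$ avoids $\Sigma$.
\item[(ii)] There are $n$ directed paths from $x$ to $w$ in $\Gamma(x,w)$, no
two of which share an edge or an interior vertex.
\end{itemize}
\begin{proof}
If $n=1$, then $x\to w$ is an edge and there is nothing more to prove. Assume
$n\ge 2$.

Choose $h\in V^*$ which is positive on all simple roots. For $y\in[x,w]$ and
any $g\in V^*$, abbreviate $h(p_y)$ and $g(p_y)$ to $h(y)$ and $g(y)$. By
\eqref{eq:cover}, $h$ is strictly increasing along chains. For $a<z<b$, the
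planar points $(h(y),g(y))$, $y\in\{a,z,b\}$, are collinear if and only if $g$
annihilates the vector
\[
\bigl(h(b)-h(a)\bigr)(p_z-p_a)-\bigl(h(z)-h(a)\bigr)(p_b-p_a).
\]
This vector is nonzero by Lemma \ref{le:quadric}(i). We may thus choose $g$ so
that no three elements of a chain in $[x,w]$ have collinear images.

Every chain $\pi$ from $x$ to $w$, saturated or not, now defines a piecewise
affine function $f_\pi$ on $[h(x),h(w)]$. The numbers $u_\pi(y)$ and
$\delta_{ab}(z)$ are defined as in Section \ref{se:lines}. For $a<b$ in
$[x,w]$, put
\[
m(a,b)=\sum_C\ c(C)\prod_{z\in C\setminus\{a,b\}}\frac{1}{\delta_{ab}(z)},
\]
where $C$ runs over the saturated chains from $a$ to $b$. Consider the
functional
\[
\xi=\frac{g(b)-g(a)}{h(b)-h(a)}\,h-g .
\]
It satisfies $\xi(p_b-p_a)=0$, and $\xi(p_z-p_a)=\delta_{ab}(z)\neq 0$ for
$a<z<b$. Hence $m(a,b)$ is the value of $M(a,b)$ at $\xi$. By Proposition
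\ref{pr:vanishing}, $m(a,b)=0$ unless $a\to b$.

Given a chain $\pi=(x=y_0<\dots<y_k=w)$, define
\[
\Omega(\pi)=\prod_{i=1}^{k-1}\frac{1}{u_\pi(y_i)}\
\prod_{i=1}^{k}\frac{m(y_{i-1},y_i)}{h(y_i)-h(y_{i-1})} .
\]
Then $\Omega(\pi)=0$ unless $\pi$ is a directed path in $\Gamma(x,w)$.

A maximal chain $C$ of $[x,w]$ consists of $n+1$ points as in Section
\ref{se:lines}, and its broken lines are the chains $\pi\subseteq C$ from $x$
to $w$. Write $\wt_C(\pi)$ for their weights. To choose a maximal chain
containing $\pi$ is to choose a saturated chain from $y_{i-1}$ to $y_i$ for
each $i$, and $c$ is multiplicative under concatenation. Expanding the factors
$m(y_{i-1},y_i)$ therefore yields
\begin{equation}\label{eq:weights}
\Omega(\pi)=\sum_{C\supseteq\pi}c(C)\,\wt_C(\pi).
\end{equation}

Next, we turn $\Sigma$ into a list of obstacles. To a vertex $y\in\Sigma$ we
assign the point $(h(y),g(y))$, and to an edge in $\Sigma$ the midpoint of the
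corresponding segment. All these points lie in the open strip
$h(x)<t<h(w)$. Adding arbitrary points of the strip if necessary, we obtain
points $(t_j,r_j)$, $1\le j\le n-1$. By \eqref{eq:weights} and Proposition
\ref{pr:positive},
\[
\sum_\pi\Omega(\pi)\prod_{j=1}^{n-1}\bigl(f_\pi(t_j)-r_j\bigr)
=\sum_C c(C)\sum_{\pi\subseteq C}\wt_C(\pi)
\prod_{j=1}^{n-1}\bigl(f_\pi(t_j)-r_j\bigr)>0 .
\]
Some term on the left hand side is nonzero. Its chain $\pi$ is a directed path,
and the graph of $f_\pi$ contains none of the obstacles. Thus $\pi$ avoids
$\Sigma$, which proves (i).

Part (ii) follows from Menger's theorem. If $x\to w$ is not an edge, then by
(i) no set of fewer than $n$ interior vertices meets all directed paths from
$x$ to $w$. If it is an edge, delete it. By (i), no set of fewer than $n-1$
interior vertices meets all the remaining paths. This gives $n-1$ disjoint
paths, to which we add the deleted edge.
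\end{proof}
\end{theorem}

The first and the last edges of the paths in (ii) are distinct. Applying this
to $[x,y]$ and to $[y,w]$, we recover Deodhar's inequality, which was not used
in the proof.

\begin{corollary}\label{co:deodhar}
In $\Gamma(x,w)$, a vertex $y$ has at least $\ell(w)-\ell(y)$ outgoing edges
and at least $\ell(y)-\ell(x)$ incoming edges.
\end{corollary}

The bound on the number of edges leaving $x$ extends to the edges leaving any
order ideal, since each of the $n$ paths must leave the ideal.

\begin{corollary}
Let $I$ be a nonempty proper order ideal of $[x,w]$. There are
$\ell(w)-\ell(x)$ edges from $I$ to its complement, no two of which share a
vertex other than $x$ or $w$.
\end{corollary}

\begin{example}\label{ex:dihedral}{\em
Let $W$ be dihedral and $J=\emptyset$. An interval of length $n$ has two
elements of each intermediate length. Its Hasse diagram thus contains at most
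two disjoint paths from $x$ to $w$, however large $n$ is. The Bruhat graph, on
the other hand, is the complete bipartite graph $K_{n,n}$, and all but two of
the $n$ paths of Theorem \ref{th:paths} must jump over any given intermediate
length.
}\end{example}

\section{Connectivity}\label{se:connectivity}
In this section we disregard the directions of the edges. A graph is
{\em $n$-connected} if it has more than $n$ vertices and remains connected after
the deletion of any $n-1$ or fewer of them. We shall use that an open interval
$(x,w)$ in $W^J$ is a connected poset if $\ell(w)-\ell(x)\ge 3$. This follows
from its shellability, which is due to Bj\"orner and Wachs; see
\cite[\S 2.7]{BB}.

\begin{theorem}\label{th:connected}
For $x<w$ in $W^J$, the graph $\Gamma(x,w)$ is $n$-connected, where
$n=\ell(w)-\ell(x)$.
\begin{proof}
A maximal chain has $n+1$ elements, so there are enough vertices. We induct on
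$n$, the case $n=1$ being clear. Delete a set $\Sigma$ of at most $n-1$
vertices. There are three cases.

\medskip
{\sf Case 1.} Suppose $x,w\notin\Sigma$. By Theorem \ref{th:paths}, $x$ is
still joined to $w$. Any other remaining vertex $y$ satisfies
\[
|\Sigma\cap(x,y)|<\ell(y)-\ell(x)\qquad\text{or}\qquad
|\Sigma\cap(y,w)|<\ell(w)-\ell(y).
\]
Theorem \ref{th:paths} shows that $y$ is joined to $x$ in the former case and
to $w$ in the latter.

\medskip
{\sf Case 2.} Suppose exactly one of $x$ and $w$ belongs to $\Sigma$. We treat
$w\in\Sigma$; for $x\in\Sigma$, reverse the order throughout. Assume that some
remaining vertex is not joined to $x$, and let $y$ be a maximal one. Theorem
\ref{th:paths} forces $|\Sigma\cap(x,y)|\ge\ell(y)-\ell(x)$. Hence
$|\Sigma\cap(y,w]|<\ell(w)-\ell(y)$. By Corollary \ref{co:deodhar}, there is an
edge $y\to z$ in $\Gamma(x,w)$ with $z\notin\Sigma$. Maximality of $y$ implies
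that $z$ is joined to $x$. Then so is $y$, a contradiction.

\medskip
{\sf Case 3.} Suppose $x,w\in\Sigma$, so that $n\ge 3$. For a coatom $v$ of
$[x,w]$, the interval $[x,v]$ has length $n-1$ and contains at most $n-2$
elements of $\Sigma$. By induction, $A_v=[x,v]\setminus\Sigma$ induces a
connected subgraph. The same holds for $B_u=[u,w]\setminus\Sigma$ when $u$ is
an atom.

If $u\le v$, then $[u,v]$ has at least $n-1$ elements, at most $n-3$ of which
lie in $\Sigma$. Thus $A_v$ and $B_u$ intersect. Since $(x,w)$ is connected,
so is the bipartite graph on its atoms and coatoms whose edges are the pairs
$u\le v$. It follows that the union of all the $A_v$ and $B_u$ induces a
connected subgraph. This union is $[x,w]\setminus\Sigma$.
\end{proof}
\end{theorem}

For lower intervals, neither of our bounds can be improved.

\begin{corollary}
Let $e\neq w\in W^J$. The vertex connectivity of $\Gamma(e,w)$, its edge
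connectivity and the maximal number of internally disjoint directed paths from
$e$ to $w$ are all equal to $\ell(w)$.
\begin{proof}
Suppose $y\to w$, with $yW_J=twW_J$. The projection $W\to W^J$ is order
preserving, so $tw>w$ would imply $y\ge w$. Hence $tw<w$, and exactly $\ell(w)$
reflections have this property. The degree of $w$ is therefore at most
$\ell(w)$, and it is an upper bound for all three numbers. Theorems
\ref{th:paths} and \ref{th:connected} give the opposite inequalities, since edge
connectivity is at least vertex connectivity.
\end{proof}
\end{corollary}

\begin{thebibliography}{99}

\bibitem{balinski} M.~L.~Balinski, On the graph structure of convex polyhedra
in $n$-space, {\em Pacific J. Math.} {\bf 11} (1961), 431--434.

\bibitem{BS} L.~J.~Billera and B.~Sturmfels, Fiber polytopes, {\em Ann. of
Math.} {\bf 135} (1992), 527--549.

\bibitem{BB} A.~Bj\"orner and F.~Brenti, {\em Combinatorics of Coxeter groups},
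Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{carrell} J.~B.~Carrell, The Bruhat graph of a Coxeter group, a
conjecture of Deodhar, and rational smoothness of Schubert varieties,
{\em Proc. Sympos. Pure Math.} {\bf 56}, Part 1 (1994), 53--61.

\bibitem{chow} {\em Chow rings and Hodge theory of Bruhat intervals}, preprint,
2026, arXiv:2612.10756.

\bibitem{deodhar} V.~V.~Deodhar, Local Poincar\'e duality and nonsingularity of
Schubert varieties, {\em Comm. Algebra} {\bf 13} (1985), 1379--1388.

\bibitem{dyer1} M.~J.~Dyer, On the ``Bruhat graph'' of a Coxeter system,
{\em Compositio Math.} {\bf 78} (1991), 185--191.

\bibitem{dyer2} M.~J.~Dyer, The nil Hecke ring and Deodhar's conjecture on
Bruhat intervals, {\em Invent. Math.} {\bf 111} (1993), 571--574.

\bibitem{GKZ} O.~Goertsches, P.~Konstantis and L.~Zoller, On orientability,
Poincar\'e duality, and connectivity of GKM graphs, preprint, 2026,
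arXiv:2608.26999.

\bibitem{GT} R.~F.~Goldin and S.~Tolman, Towards generalizing Schubert calculus
in the symplectic category, {\em J. Symplectic Geom.} {\bf 7} (2009), 449--473.

\bibitem{GH} P.~Griffiths and J.~Harris, {\em Principles of algebraic
geometry}, Wiley, 1978.

\bibitem{HK} F.~Holt and V.~Klee, A proof of the strict monotone 4-step
conjecture, {\em Contemp. Math.} {\bf 223} (1999), 201--216.

\bibitem{humphreys} J.~E.~Humphreys, {\em Reflection groups and Coxeter
groups}, Cambridge University Press, 1990.

\bibitem{KSZ} M.~M.~Kapranov, B.~Sturmfels and A.~V.~Zelevinsky, Quotients of
toric varieties, {\em Math. Ann.} {\bf 290} (1991), 643--655.

\bibitem{klyachko} A.~A.~Klyachko, Orbits of a maximal torus on a flag space,
{\em Funct. Anal. Appl.} {\bf 19} (1985), 65--66.

\bibitem{knutson} A.~Knutson, A compactly supported formula for equivariant
localization and simplicial complexes of Bia\l ynicki-Birula decompositions,
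{\em Pure Appl. Math. Q.} {\bf 6} (2010), 501--544.

\bibitem{KK} B.~Kostant and S.~Kumar, The nil Hecke ring and cohomology of
$G/P$ for a Kac-Moody group $G$, {\em Adv. Math.} {\bf 62} (1986), 187--237.

\bibitem{NT} P.~Nadeau and V.~Tewari, Remixed Eulerian numbers, {\em Forum
Math. Sigma} {\bf 11} (2023).

\bibitem{polo} P.~Polo, On Zariski tangent spaces of Schubert varieties, and a
proof of a conjecture of Deodhar, {\em Indag. Math.} {\bf 5} (1994), 483--493.

\bibitem{postnikov} A.~Postnikov, Permutohedra, associahedra, and beyond,
{\em Int. Math. Res. Not.} (2009), 1026--1106.

\end{thebibliography}

\end{document}
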